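\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\bf P}}
\renewcommand{\O}{\mathcal O}
\newcommand{\G}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Sing}{Sing}

\title{Lines with prescribed contact in homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the dimension of every family of lines with prescribed contact along a normal crossings divisor on a complete intersection in a rational homogeneous variety. This proves the de Jong--Debarre statement for all smooth Fano complete intersections in such varieties, and gives sharp bounds for singular hypersurfaces and for all patterns of contact. We also prove the de Jong--Debarre conjecture for hypersurfaces of degree $d$ in characteristic $p>d!$.
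\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\mathbf C$, except in Theorem \ref{thm:charp} and Section \ref{sec:charp}. The de Jong--Debarre conjecture says that the Fano scheme $F(X)$ of lines on a smooth hypersurface $X\subset\P^n$ of degree $d\le n$ has dimension $2n-d-3$. It was recently proved over $\mathbf C$ by Yu \cite{Yu}. Patel, Riedl, Smith and Tseng \cite{PRST} studied the companion problem for lines meeting $X$ to high order at a point. We treat both problems at once, in a much larger class of ambient varieties and with arbitrary singularities. The underlying principle is the following.

{\sl If a family of lines sweeps out a subvariety $Y$, then on the cone of lines through a general point of $Y$ the determinant of the logarithmic conormal sheaf of $Y$ is a multiple of the hyperplane class. When the cone has dimension greater than the codimension of $Y$, Kawamata--Viehweg vanishing prevents this multiple from being positive.}

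The main theorem concerns unsplit families of rational curves (Definition \ref{def:unsplit}). Any closed subvariety of a Fano scheme of lines is an example. We give the empty set dimension $-1$.

\begin{theorem}\label{thm:main}
Let $Z$ be an integral complete intersection of dimension $n$ in a rational homogeneous variety. Let $X$ be a sum of nef effective Cartier divisors $X_i$ on $Z$, possibly zero. Let $\Delta\subset Z$ be a closed subset of dimension $s$, outside which $Z$ and the $X_i$ are smooth and the $X_i$ meet transversally.

Let $M$ be an unsplit family of rational curves on $Z$ that sweeps out a subvariety of codimension $r$. Suppose its general member $C$ is not contained in $X$, and let $\nu$ be the number of points of the normalization of $C$ lying over $X$. If $\dim M\ge n+s$, then $C$ misses $\Delta$ and
\begin{equation}\label{eq:main}
\dim M\le -(K_Z+X)\cdot C+\nu+n-3-r .
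\end{equation}
\end{theorem}

For $r=0$ the right side of \eqref{eq:main} is the expected dimension. The proof also applies to weighted complete intersections and to cyclic covers. Taking $X=0$ gives the following.

\begin{corollary}\label{cor:fano}
Let $Z$ be a smooth Fano variety of dimension $n$ which is
\begin{enumerate}
\item a complete intersection in a rational homogeneous variety, or
\item a weighted complete intersection whose punctured affine cone is smooth and carries a free $\mathbf C^*$-action, or
\item a cyclic cover of a smooth variety as in \textup{(1)} or \textup{(2)}, of degree $m$ and branched along a smooth member of $|mA|$ with $A$ nef.
\end{enumerate}
Then every proper component of the space of rational curves on $Z$ has the expected dimension $-K_Z\cdot C+n-3$. In particular, so does every component of the Fano scheme of lines in any projective embedding. If $-K_Z\cdot C\ge2$, the curves cover $Z$ and the general one is free.
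\end{corollary}

This includes all smooth Fano complete intersections in Grassmannians and all smooth Fano double spaces. It fails for arbitrary Fano manifolds (Remark \ref{rem:sharp}).

Theorem \ref{thm:main} also applies to singular hypersurfaces in projective space and to contact at several points. For $k_1,\dots,k_j\ge2$, let $V^\circ_{k_1,\dots,k_j}(X)$ be the space of lines not contained in $X$, marked with distinct points $p_1,\dots,p_j$, such that the line meets $X$ to order at least $k_i$ at $p_i$.

\begin{corollary}\label{cor:hyp}
Let $X\subset\P^n$ be an integral hypersurface of degree $d\ge2$, and put $s=\dim\Sing X$. Then
\begin{align*}
\dim F(X)&\le\max\{2n-d-3,\ n-2+s\},\\
\dim V^\circ_{k_1,\dots,k_j}(X)&\le\max\Big\{2n-2-\sum_i(k_i-1),\ n-1+s\Big\}.
\end{align*}
In either line, if the first entry is at least the second, then every component has the expected dimension, which is the first entry.
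\end{corollary}

Thus the de Jong--Debarre statement holds for all hypersurfaces with $\dim\Sing X\le n-d-1$, and this range is sharp.

The conjecture has also been proposed in characteristic $p\ge d$ \cite{Debarre}. We prove it above an explicit bound that does not depend on $n$.

\begin{theorem}\label{thm:charp}
Let $X\subset\P^n$ be an integral hypersurface of degree $d\ge 2$ over an algebraically closed field of characteristic $p>d!$, and put $s=\dim\Sing X$. Then
\[
\dim F(X)\le\max\{2n-d-3,\ n-2+s\}.
\]
In particular, the de Jong--Debarre conjecture holds in characteristic $p>d!$.
\end{theorem}

Some restriction on $p$ is needed. The lines on the Fermat hypersurface of degree $p+1$ are cut out by four equations, so they have dimension at least $2n-6$. We do not settle the range $d\le p\le d!$.

Before \cite{Yu}, the conjecture was known in low degree \cite{Beheshti} and for $n\ge 2d-4$ \cite{BR}. Canning \cite{Canning} treated complete intersections in $\P^n$ whose degrees sum to at most $7$. For smooth $X\subset \P^n$ with $d\ge n\ge k-1$, lines with contact order $k$ at one point were treated for $k\le5$ in \cite{PRST} and for $k=6$ by Beheshti and Mukhopadhyay \cite{BM}. Landsberg and Tommasi \cite{LT} proposed studying the cone of lines through a general point of the swept variety, and formulated conjectures for singular hypersurfaces.

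Our strategy owes most to \cite{Yu}. The idea of bounding the degree of the normal sheaf of the swept variety in two ways, once by deformation theory and once on the cone, is Yu's. The use of log tangent sheaves to record contact comes from \cite{PRST}. Yu's bound on the cone is a Chern class inequality that uses the gradient of a single equation in $\P^n$. We replace it by a Koszul vanishing argument, of a kind familiar from work of Schneider \cite{Schneider}. This is what allows homogeneous ambient spaces, several equations and a boundary divisor. In Section \ref{sec:charp} we return to Yu's inequality, and the added ingredient is a bound on inseparability.

\section{Deformations of curves with fixed contact orders}\label{sec:def}

The goal of this section is Proposition \ref{prop:deform}, which bounds the dimension of a family by the degree of a conormal sheaf. Throughout Sections \ref{sec:def} and \ref{sec:cones}, $Z$ is a projective variety of dimension $n$, and $\Delta\subset Z$ is a closed subset of dimension $s$ such that $Z^\circ=Z\setminus\Delta$ is smooth. We let $X$ be a simple normal crossings divisor on $Z^\circ$, possibly zero, and write $\Omega(\log X)$ and $T(-\log X)$ for the logarithmic cotangent and tangent bundles of $Z^\circ$.

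\subsection{Unsplit families}

\begin{definition}\label{def:unsplit}
An \emph{unsplit family} on $Z$ is a projective variety $M$, together with a smooth projective morphism $\lambda:U\to M$ with fibers $\P^1$ and a morphism $e:U\to Z$. We require that $e$ map each fiber birationally onto its image, and that each curve in $Z$ be the image of only finitely many fibers. The \emph{swept variety} is $Y=e(U)$.
\end{definition}

Every proper component of the normalized space of rational curves on $Z$ is an unsplit family \cite[II.2.11--12]{Kollar}. We recall the standard rigidity property.

\begin{lemma}\label{lem:rigid}
Only finitely many members of $M$ pass through two distinct points of $Z$. If every member of $M$ meets $\Delta$, then $\dim M\le n-1+s$.
\end{lemma}

\begin{proof}
Suppose infinitely many members pass through $q\ne q'$. We obtain a ruled surface over a smooth complete curve, mapping onto a surface in $Z$, with sections $\sigma$ and $\sigma'$ contracted to $q$ and $q'$. These sections are disjoint, and they have negative self-intersection by the Hodge index theorem. But $\sigma-\sigma'$ is numerically a multiple of a fiber, so its square is zero. This is a contradiction.

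It follows that the members through any one point form a family of dimension at most $n-1$, which gives the second claim.
\end{proof}

\subsection{The logarithmic conormal sheaf}

Suppose the general member of $M$ misses $\Delta$ and is not contained in $X$. Let $r$ be the codimension of $Y$, and put $Y^\circ=Y_{\mathrm{sm}}\setminus(X\cup\Delta)$. Let $f:\P^1\to Z^\circ$ parametrize a member $C$ that meets $Y^\circ$. We define
\[
\cF_C\subset f^*\Omega(\log X)
\]
to be the unique subbundle that agrees with the conormal bundle $f^*N_Y^\vee$ over $f^{-1}(Y^\circ)$. It has rank $r$.

\begin{proposition}\label{prop:deform}
For $C$ in a dense open subset of $M$, with $\nu=\#f^{-1}(X)$,
\[
\dim M\le-(K_Z+X)\cdot C+\nu+n-3-r+\deg\cF_C .
\]
\end{proposition}

\begin{proof}
Replace $M$ by an \'etale cover of a small smooth open subset, so that $U$ is trivial and the reduced preimage of $X$ consists of $\nu$ disjoint sections. Composing with automorphisms of $\P^1$ gives a smooth family $N=M\times\mathrm{PGL}_2$ of maps $\P^1\to Z^\circ$. By generic smoothness, at a general point $f\in N$ the map
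\[
T_fN\longrightarrow H^0(\P^1,f^*T_{Z^\circ})
\]
is injective, and its image spans $T_Y$ at a general point of $\P^1$.

Let $\cT\subset f^*T(-\log X)$ be the annihilator of $\cF_C$. It consists of the logarithmic vector fields along $f$ that are generically tangent to $Y$. It has rank $n-r$ and degree $-(K_Z+X)\cdot C+\deg\cF_C$. Let $q_1,\dots,q_\nu$ be the points over $X$, and set
\[
\cT'=\cT+df(T_{\P^1})\subset f^*T_{Z^\circ}.
\]
Since $df$ maps $T_{\P^1}(-\sum q_i)$ into $\cT$, we have $\deg\cT'\le\deg\cT+\nu$.

We claim that every $\delta\in T_fN$ is a section of $\cT'$. It is generically tangent to $Y$, so we only need to check this near each $q_i$. Represent $\delta$ by an arc $f_\epsilon$ in $N$, and let $t$ be a local coordinate on $\P^1$. If $x$ is a local equation of a branch of $X$ through $f(q_i)$, then
\[
x\circ f_\epsilon=u(t,\epsilon)\,(t-q_i(\epsilon))^{m}
\]
with $u$ a unit. Differentiating at $\epsilon=0$ shows that $\delta+q_i'(0)\,df(\partial_t)$, applied to $x$, is divisible by $x\circ f$. This holds for every branch. Hence this vector field is logarithmic, so it lies in $\cT$, and the claim follows.

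The bundle $\cT'$ is therefore generically generated by its sections, so it has no negative summand. Thus
\[
\dim M+3\le h^0(\P^1,\cT')=\deg\cT'+n-r,
\]
which is the desired inequality.
\end{proof}

\section{Cones in the swept variety}\label{sec:cones}

It remains to show that $\deg\cF_C\le0$. We first isolate the property of $\Omega(\log X)$ that forces this, and then verify it for the varieties in the introduction. The main theorem of the section is Theorem \ref{thm:general}.

\subsection{Preliminaries on vanishing}

Call a line bundle on a quasi-projective variety $W$ nef if it has nonnegative degree on every complete curve in $W$.

\begin{definition}
A vector bundle $\cP$ on $W$ has \emph{property \textup{(V)}} if
\[
H^i\big(\Sigma,\ g^*{\textstyle\bigwedge^a}\cP\otimes L^{-1}\big)=0\qquad\text{whenever } a+i<\dim\Sigma,
\]
for every morphism $g:\Sigma\to W$ from a smooth projective variety and every nef and big line bundle $L$ on $\Sigma$. A vector bundle is \emph{admissible} if it is a subbundle of a bundle with property \textup{(V)}.
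\end{definition}

Pullbacks and subbundles of admissible bundles are admissible.

\begin{lemma}\label{lem:closure}
The zero bundle is admissible. Let $\cE$ be admissible and let $A$ be a nef line bundle. Then $\cE'$ is admissible if there is an exact sequence of vector bundles of either of the forms
\[
0\to\cE\to\cE'\to A^{-1}\to0,\qquad\qquad 0\to A^{-1}\to\cE\to\cE'\to0 .
\]
\end{lemma}

\begin{proof}
Property (V) for the zero bundle is the Kawamata--Viehweg theorem: $H^i(\Sigma,L^{-1})=0$ for $i<\dim\Sigma$ \cite[Theorem 4.3.1]{Laz}.

Embed $\cE$ in a bundle $\cP$ with property (V). We will use that $L\otimes g^*A$ is nef and big whenever $L$ is.

In the first case, pushing out gives an extension $\cP'$ of $A^{-1}$ by $\cP$ that contains $\cE'$ as a subbundle. The sequence
\[
0\to{\textstyle\bigwedge^a}\cP\to{\textstyle\bigwedge^a}\cP'\to{\textstyle\bigwedge^{a-1}}\cP\otimes A^{-1}\to0
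\]
shows that $\cP'$ has property (V).

In the second case, $\cE'$ is a subbundle of $\cP'=\cP/A^{-1}$, and we have
\[
0\to{\textstyle\bigwedge^{a-1}}\cP'\otimes A^{-1}\to{\textstyle\bigwedge^a}\cP\to{\textstyle\bigwedge^a}\cP'\to0 .
\]
The vanishing for $\cP'$ with indices $(a,i)$ follows from the vanishing for $\cP$ with indices $(a,i)$ and for $\cP'$ with indices $(a-1,i+1)$. Induction on $a$ completes the proof.
\end{proof}

\subsection{Admissible cotangent bundles}

\begin{proposition}\label{prop:examples}
The cotangent bundle is admissible on the smooth locus of a complete intersection in a rational homogeneous variety, and on each variety of type \textup{(2)} or \textup{(3)} in Corollary \ref{cor:fano}.

If $\Omega_{Z^\circ}$ is admissible and $X=X_1+\dots+X_c$, where the $X_i$ are smooth, transverse and nef, then $\Omega(\log X)$ is admissible.
\end{proposition}

\begin{proof}
Each statement is a repeated application of Lemma \ref{lem:closure}. In particular, sums of duals of nef line bundles are admissible.

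The cotangent bundle of a homogeneous variety $H$ is a subbundle of a trivial bundle, and every effective divisor on $H$ is nef. On the smooth locus of a complete intersection of divisors $D_j$, the cotangent bundle is the quotient of $\Omega_H$ by the subbundle $\bigoplus\O(-D_j)$. So it is admissible.

For a weighted complete intersection with weights $a_i$ and degrees $d_j$, the Euler sequence embeds the cotangent bundle in the quotient of $\bigoplus\O(-a_i)$ by the subbundle $\bigoplus\O(-d_j)$.

A cyclic cover $\pi:Z'\to Z$ is a smooth divisor in the total space of $A$, with normal bundle $\pi^*A^m$. Along $Z'$, the cotangent bundle of the total space is an extension of $\pi^*A^{-1}$ by $\pi^*\Omega_Z$. So $\Omega_{Z'}$ is admissible if $\Omega_Z$ is.

For the last statement, let $\mathcal J$ be the bundle of invariant $1$-forms on the $(\mathbf C^*)^c$-torsor associated with the line bundles $\O(X_i)$. It is an extension of $\O^{\oplus c}$ by $\Omega_{Z^\circ}$, hence admissible. Locally it is spanned by $\Omega_{Z^\circ}$ and the forms $du_i/u_i$, where the $u_i$ are fiber coordinates. The equation of $X_i$ is a function $u_ix_i$ on the torsor. Its differential is a map $\O(-X_i)\to\mathcal J$, given locally by
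\[
dx_i+x_i\,du_i/u_i .
\]
By transversality these $c$ maps are independent at every point. Pulling back along the rational section $u_i=1/x_i$ gives a surjection $\mathcal J\to\Omega(\log X)$ that kills them. Comparing ranks, we find $\Omega(\log X)\cong\mathcal J/\bigoplus\O(-X_i)$.
\end{proof}

\subsection{Cones}

The next lemma is valid in every characteristic.

\begin{lemma}\label{lem:pic}
Let $\Sigma\to T$ be a $\P^1$-bundle over a smooth projective variety, with a section $\sigma$. Let $L$ and $H$ be line bundles on $\Sigma$ that are trivial on $\sigma$ and have degrees $b$ and $h$ on the fibers. Then $L^h\cong H^b$.
\end{lemma}

\begin{proof}
The bundle $L^h\otimes H^{-b}$ has degree zero on the fibers, so it is pulled back from $T$. Restricting to $\sigma$ shows that it is trivial.
\end{proof}

\begin{theorem}\label{thm:general}
Suppose $\Omega(\log X)$ is admissible. Let $M$ be an unsplit family with $\dim M\ge n+s$ whose general member is not contained in $X$. Then the general member misses $\Delta$, and \eqref{eq:main} holds.
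\end{theorem}

\begin{proof}
The general member misses $\Delta$ by Lemma \ref{lem:rigid}. Let $M^\circ\subset M$ be a dense open set on which Proposition \ref{prop:deform} holds and $\nu$ is constant. It is enough to find $C\in M^\circ$ with $\deg\cF_C\le0$. This is clear if $r=0$, so assume $r\ge1$.

We first construct a complete cone inside $Z^\circ$. Choose a point of $\lambda^{-1}(M^\circ)$ whose image $q$ lies in $Y^\circ$, and let $T_0$ be a component of $e^{-1}(q)$ through it. The map $T_0\to M$ is finite, and
\[
\dim T_0\ge\dim M+1-(n-r)\ge r+s+1 .
\]
By Lemma \ref{lem:rigid}, the points of $T_0$ whose curves meet $\Delta$ form a closed set of dimension at most $s$. Cut $T_0$ by $s+1$ general very ample divisors, and let $T$ be a resolution of a component of the intersection. Then $\dim T\ge r$, every curve parametrized by $T$ misses $\Delta$, and the general one belongs to $M^\circ$.

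Put $\Sigma=U\times_MT$. This is a $\P^1$-bundle over $T$ with a morphism $g:\Sigma\to Z^\circ$ that contracts a section $\sigma$ to $q$. We have $\dim\Sigma>r$, and $g$ is generically finite onto its image by Lemma \ref{lem:rigid}.

The open set $g^{-1}(Y^\circ)$ contains $\sigma$. Over this set, $g^*N_Y^\vee$ is a subbundle of $g^*\Omega(\log X)$. Let $\cG\subset g^*\Omega(\log X)$ be its saturated extension to $\Sigma$. Since $\Sigma$ is smooth, $\cG$ is a subbundle outside a closed set of codimension at least two. A general fiber $C$ of $\Sigma\to T$ misses this set, so $\cG|_C=\cF_C$.

The line bundle $L=\det\cG$ thus has degree $\deg\cF_C$ on the fibers. It is trivial on $\sigma$, because $\cG|_\sigma$ is the constant bundle with fiber $N^\vee_{Y,q}$.

Suppose that $\deg\cF_C>0$. By Lemma \ref{lem:pic}, a positive power of $L$ is the pullback of an ample line bundle on $Z$. Hence $L$ is nef and big. Embed $\Omega(\log X)$ in a bundle $\cP$ with property (V). The inclusion of $\cG$ gives a nonzero section of
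\[
g^*{\textstyle\bigwedge^r}\cP\otimes L^{-1}
\]
away from a set of codimension two, and hence on all of $\Sigma$. Since $r<\dim\Sigma$, this contradicts property (V).
\end{proof}

Theorem \ref{thm:main} follows from Theorem \ref{thm:general} and Proposition \ref{prop:examples}.

\begin{proof}[Proof of Corollary \ref{cor:fano}]
Every component $M$ has dimension at least $-K_Z\cdot C+n-3\ge n-2$ \cite[II.1.2]{Kollar}. If $\dim M=n-2$, then equality holds throughout and $-K_Z\cdot C=1$.

Otherwise $\dim M\ge n-1$, and Theorem \ref{thm:general} applies with $X=0$ and $s=-1$. It gives $\dim M\le-K_Z\cdot C+n-3-r$. So $r=0$ and the dimension is the expected one. The general member of a covering family is free \cite[II.3.10]{Kollar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
For the first bound, apply Theorem \ref{thm:main} with the hypersurface as the ambient variety, with zero boundary and with $\Delta=\Sing X$. The ambient dimension is $n-1$, and a line missing $\Delta$ has anticanonical degree $n+1-d$.

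For the second bound, take $Z=\P^n$ with boundary $X$ and $\Delta=\Sing X$. A component of $V^\circ_{k_1,\dots,k_j}(X)$ has finite fibers over $\G(1,n)$. Let $M$ be the closure of its image. If $\dim M\ge n+s$, then
\[
\dim M\le 2n-2-(d-\nu)\le 2n-2-\sum_i(k_i-1).
\]

The lower bounds come from counting equations. There are $d+1$ of them on $\G(1,n)$ in the first case, and $\sum k_i$ on the space of $j$-pointed lines in the second.
\end{proof}

\begin{remark}\label{rem:sharp}
The terms involving $s$ in Corollary \ref{cor:hyp} cannot be lowered. Let $X$ be a cone with vertex $\P^s$, $s\ge0$, over a smooth hypersurface. The lines meeting the vertex form a family of dimension $n-1+s$ and have contact order at least $d$. Those contained in $X$ form a family of dimension $n-2+s$. For $s=-1$, the same numbers are attained on the Fermat hypersurface by the lines tangent at a point $[1:\zeta:0:\dots:0]$ with $\zeta^d=-1$.

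Corollary \ref{cor:fano} is false for the Fano variety $\P(\O\oplus\O(2))$ over $\P^{n-1}$, $n\ge3$. The lines in the negative section form a family of dimension $2n-4$, while the expected dimension is $2n-5$.
\end{remark}

\section{Intersection theory in positive characteristic}\label{sec:charp}

We now work over an algebraically closed field $k$ of characteristic $p>d!$. Write $\P^n=\P(V)$, and let $F$ be the equation of $X$. Let $M$ be an irreducible component of $F(X)$ with its reduced structure. Let $U$ be the universal line over $M$, and let $e:U\to Y$ be the map onto the swept variety.

Neither generic smoothness nor Kawamata--Viehweg vanishing is available. We recover the first from B\'ezout's theorem, and replace the second by the Chern class inequality of \cite{Yu}.

\begin{lemma}\label{lem:bezout}
Let $F_1,\dots,F_d$ be forms of degrees $1,\dots,d$, possibly zero, on a projective space over an algebraically closed field. The local ring of their zero scheme at the generic point of any irreducible component $W$ has length at most $d!$.
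\end{lemma}

\begin{proof}
Let $c\le d$ be the codimension of $W$. For $1\le i\le c$, we construct forms
\[
G_i=F_{d-i+1}+\sum_{j\le d-i}A_{ij}F_j
\]
of degree $d-i+1$, such that every component of $V(G_1,\dots,G_i)$ containing $W$ has codimension $i$.

Suppose $G_1,\dots,G_{i-1}$ have been chosen, and let $W'\supset W$ be a component of their zero locus. It has codimension $i-1<c$, so it is not contained in $V(F_1,\dots,F_d)$. The forms $G_1,\dots,G_{i-1},F_1,\dots,F_{d-i+1}$ generate the ideal $(F_1,\dots,F_d)$. Hence one of $F_1,\dots,F_{d-i+1}$ is nonzero on $W'$. For a general choice of the $A_{ij}$, the form $G_i$ vanishes on none of these finitely many $W'$, as required.

Now $W$ is a proper component of the intersection of $G_1,\dots,G_c$. By the refined B\'ezout theorem \cite[\S12.3]{Fulton}, the length of $V(G_1,\dots,G_c)$ along $W$ is at most the product of the degrees, which is at most $d!$. This scheme contains $V(F_1,\dots,F_d)$, so the lemma follows.
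\end{proof}

\begin{proposition}\label{prop:sep}
The map $e:U\to Y$ is separable.
\end{proposition}

\begin{proof}
Let $K=k(Y)$, and let $x\in X(K)$ be the generic point of $Y$. Expand
\[
F(x+tv)=\sum_{j=1}^d t^jF_j(v),
\]
with $v$ in a hyperplane complementary to $x$. The scheme of lines in $X$ through $x$ is $V(F_1,\dots,F_d)\subset\P^{n-1}_K$. The generic fiber $U_K$ is a closed subscheme of it. It is also an irreducible component, because $M$ is a component of $F(X)$.

By Lemma \ref{lem:bezout}, the local rings of $U_{\overline K}$ at its generic points have length at most $d!<p$. This length is a power of $p$, and it equals $1$ exactly when $k(U)/K$ is separable \cite[\S4.7]{EGA}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:charp}]
Put $m=\dim M$, $y=\dim Y$ and $\rho=n-y\ge1$. We assume $m\ge n-1+s$ and show that $m\le2n-d-3$. The lines in $X$ through any one point form a family of dimension at most $n-2$, so the general line of $M$ misses $\Sing X$.

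On a general line $\ell$ of $M$, let $\cA\subset V\otimes\O_\ell$ be the subbundle whose fiber at a smooth point of $Y$ is the affine tangent space of $Y$. It has rank $y+1$. Write $-b$ for its degree.

The pairs of vectors spanning a line of $M$ form a subvariety of $V^2$ of dimension $m+4$. Its tangent space at a general point lies in $H^0(\ell,\cA(1))$. By Proposition \ref{prop:sep}, these sections generate $\cA(1)$ generically. So $\cA(1)$ has no negative summand, and
\begin{equation}\label{eq:upper}
m+4\le h^0(\ell,\cA(1))=2(y+1)-b .
\end{equation}
Since $y\le n-1$, it is enough to prove $b\ge d-1$. For this we follow the argument of \cite[\S\S3--4]{Yu}.

Fix a general point $q\in Y$, and take a component of $e^{-1}(q)$ that contains a general line of $M$. It has dimension at least $m+1-y\ge\rho+s$. As in Theorem \ref{thm:general}, we cut it by $s+1$ general hyperplanes to discard the lines meeting $\Sing X$. Let $T$ be a smooth projective alteration \cite{dJ} of a component of the result.

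We obtain a $\P^1$-bundle $\Sigma\to T$ of dimension $w\ge\rho$, and a generically finite map $g:\Sigma\to X_{\mathrm{sm}}$ that contracts a section $\sigma$ to $q$. Its general fiber is a general line of $M$.

The affine tangent spaces of $Y$ define a rational map from $\Sigma$ to the Grassmannian of rank $\rho$ quotients of $V$. This map is regular outside a set of codimension two, and it is regular and constant along $\sigma$. By Lemma \ref{lem:pic}, its Pl\"ucker coordinates are sections of $g^*\O(b)$. Let $\widetilde\Sigma$ be the blow-up of their base ideal, and let $h$ be the pullback of the hyperplane class. On $\widetilde\Sigma$ we have a rank $\rho$ quotient bundle $\cB$ of $V\otimes\O$ with
\[
c_1(\cB)=bh-D,
\]
where $D$ is an effective Cartier divisor.

Set $I_i=\int_{\widetilde\Sigma} c_i(\cB)h^{w-i}$, so that $I_0>0$. Since $\cB$ is globally generated, the classes $c_i(\cB)$ and $c_1(\cB)c_i(\cB)-c_{i+1}(\cB)$ have nonnegative degree on every subvariety of the appropriate dimension \cite[Example 12.1.7]{Fulton}. Therefore, for $0\le i<\rho$,
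\begin{equation}\label{eq:chain}
0\le I_{i+1}\le\int_{\widetilde\Sigma} c_1(\cB)c_i(\cB)h^{w-i-1}
=bI_i-\int_Dc_i(\cB)h^{w-i-1}\le bI_i .
\end{equation}

Put $a=d-1$. The partial derivatives of $F$ give a map $V\otimes\O\to\O(ah)$ on $\widetilde\Sigma$. It is surjective because $g$ lands in $X_{\mathrm{sm}}$, and it factors through $\cB$ because $Y\subset X$. Thus $\cB^\vee(ah)$ has a nowhere vanishing section, and
\[
0=\int_{\widetilde\Sigma} c_\rho\big(\cB^\vee(ah)\big)\,h^{w-\rho}=\sum_{i=0}^\rho(-1)^ia^{\rho-i}I_i .
\]
Suppose $b<a$. By \eqref{eq:chain}, the numbers $a^{\rho-i}I_i$ are nonnegative and nonincreasing in $i$, and the second is strictly smaller than the first. Their alternating sum is then positive, a contradiction. Hence $b\ge d-1$, and \eqref{eq:upper} gives $m\le2n-d-3$.

When $X$ is smooth and $d\le n$, the maximum in the theorem is $2n-d-3$. Every component of $F(X)$ has at least this dimension, so equality holds.
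\end{proof}

\end{document}
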